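\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\F{{\mathcal F}}
\newcommand\CC{{\mathbb C}}
\newcommand\RR{{\mathbb R}}
\newcommand\NN{{\mathbb N}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\newcommand\Sh{{\mathfrak s}}

\title{A short proof of the orthogonality and completeness of the
exceptional Meixner and Laguerre polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using one finite expansion, we give a short proof of Dur\'an's theorem that the Casorati determinants of Meixner polynomials, and the Wronskian type determinants of Laguerre polynomials, attached to an admissible pair of finite sets are orthogonal and complete with respect to a positive measure. The expansion comes from variation of parameters and holds for every pair. For admissible pairs it gives a Bessel inequality, which prevents the denominator of the weight from vanishing. The same formula yields completeness, the norms and the necessity of admissibility. The two families are treated together, with no duality and no passage to the limit.
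\end{abstract}

\section{Introduction}
In \cite{D}, Dur\'an attached two sequences of polynomials to every pair of finite sets of positive integers, one built from Meixner polynomials and the other from Laguerre polynomials. He found a sign condition under which both are exceptional orthogonal polynomials. Our aim is to prove this theorem by a short argument which is the same for the two sequences.

A sequence of polynomials is called exceptional when it misses some degrees, and yet is an orthogonal basis for a positive measure and consists of eigenfunctions of a second order differential or difference operator. The systematic study of such sequences began with \cite{GKM1}. An account of the Laguerre case can be found in \cite{BK}.

Let $\NN=\{0,1,2,\ldots\}$. We fix finite sets $F_1,F_2$ of positive integers, with $k_1$ and $k_2$ elements and $k=k_1+k_2\ge1$, and put $\F=(F_1,F_2)$. We also fix real numbers
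$$
0<a<1,\qquad c\ne0,-1,-2,\ldots,\qquad \alpha=c-1,
$$
and write
$$
u_\F=\sum_{f\in F_1}f+\sum_{f\in F_2}f-\binom{k_1+1}{2}-\binom{k_2}{2},\qquad
\Pi(t)=\prod_{f\in F_1}(t-f)\prod_{f\in F_2}(t+c+f).
$$
For $n\in\NN\setminus F_1$, the polynomials of \cite{D} are
\begin{align}
m_{n+u_\F}^{a,c;\F}(x)&=\det\begin{pmatrix}
m_n^{a,c}(x+j)\\
m_f^{a,c}(x+j),\ f\in F_1\\
a^{-j}m_f^{1/a,c}(x+j),\ f\in F_2
\end{pmatrix}_{j=0,\ldots,k},\label{defm}\\
L_{n+u_\F}^{\alpha;\F}(x)&=\det\begin{pmatrix}
(L_n^{\alpha})^{(j)}(x)\\
(L_f^{\alpha})^{(j)}(x),\ f\in F_1\\
L_f^{\alpha+j}(-x),\ f\in F_2
\end{pmatrix}_{j=0,\ldots,k}.\label{defl}
\end{align}
Here $j$ labels the columns, each $f$ contributes a row (in increasing order), and $m_n^{a,c}$, $L_n^\alpha$ are the classical polynomials (\ref{clas}). Deleting the first row and the last column leaves $k\times k$ determinants, denoted by $\Omega_\F^{a,c}$ and $\Omega_\F^\alpha$.

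\begin{definition}[\cite{D}]
Let $\hat c=\max\{-\lfloor c\rfloor,0\}$. The number $c$ and the pair $\F$ are admissible if $\Pi(n)/(n+c)_{\hat c}\ge0$ for every $n\in\NN$.
\end{definition}

\begin{theorem}\label{thM}
The polynomials (\ref{defm}) have degree $n+u_\F$ and are eigenfunctions of a second order difference operator with rational coefficients. The number $c$ and the pair $\F$ are admissible if and only if
$$
\omega(x)=\frac{a^x\,\Gamma(x+c+k)}{x!\,\Omega_\F^{a,c}(x)\,\Omega_\F^{a,c}(x+1)}
$$
is defined and positive for every $x\in\NN$. In that case $c+k>0$, the polynomials (\ref{defm}) form an orthogonal basis of $L^2(\NN,\omega)$, and
$$
\Vert m_{n+u_\F}^{a,c;\F}\Vert^2=\frac{a^{n-k-k_2}\,\Gamma(n+c)\,\Pi(n)}{n!\,(1-a)^{2n+c-k}}.
$$
\end{theorem}

\begin{theorem}\label{thL}
The polynomials (\ref{defl}) have degree $n+u_\F$ and are eigenfunctions of a second order differential operator with rational coefficients. The number $\alpha+1$ and the pair $\F$ are admissible if and only if $\alpha+k>-1$ and $\Omega_\F^\alpha$ has no zeros in $[0,\infty)$. In that case the polynomials (\ref{defl}) form an orthogonal basis of $L^2((0,\infty),\omega\,dx)$, where
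$$
\omega(x)=\frac{x^{\alpha+k}e^{-x}}{\Omega_\F^\alpha(x)^2},
\qquad\text{and}\qquad
\Vert L_{n+u_\F}^{\alpha;\F}\Vert^2=\frac{\Gamma(n+\alpha+1)\,\Pi(n)}{n!}.
$$
\end{theorem}

Both theorems are from \cite{D}, except for the necessity of admissibility in Theorem \ref{thL}. That was conjectured there, and Dur\'an and P\'erez \cite{DP} proved it by contour integration.

In \cite{D} the Meixner case rests on a duality with the orthogonal polynomials of a Christoffel transform, and the Laguerre case on the limit $a\to1$. The hardest point is that $\Omega_\F^\alpha$ has no zeros in $[0,\infty)$. Its proof uses a closed formula for $\Omega_\F^\alpha(0)$, the convergence of the discrete measures, a rank argument and two inductions. Completeness in the Laguerre case is deduced from the fact that the multiples of $(\Omega_\F^\alpha)^2$ lie in the span of (\ref{defl}). Dur\'an later noticed that the dimension count behind this kind of inclusion has a gap at multiple zeros, and he repaired it in \cite{Dc}. For Hermite polynomials, another repair based on trivial monodromy is given in \cite{GGM}.

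We replace all of this by one identity. Write $\Omega$ for either $k\times k$ determinant, $\omega=w_{c+k}/(\Omega\bar\Omega)$ for either weight, $P_n$ for $(-1)^k$ times (\ref{defm}) or (\ref{defl}), and $N_n$ for the right hand side of the norm formula. We show that, with or without admissibility, every polynomial $q$ satisfies
\begin{equation}\label{key}
\Omega\,\bar\Omega\,q=\sum_{n\notin F_1}\frac{P_n}{N_n}\int q\,P_n\,w_{c+k},
\end{equation}
and that the sum is finite. Nothing is divided by $\Omega$ here, so the identity is available before we know that $\omega$ is a measure. Admissibility says that all the $N_n$ are positive. Integrating (\ref{key}) against $q\,w_{c+k}$ then gives a Bessel inequality, and a zero of $\Omega$ would violate it.

Several ingredients are known. Lemma \ref{crum} is Crum's factorization \cite{Cr} (see \cite{OS} for difference operators). Its use for computing norms appears in \cite{DP,HHV}, and \cite{HHV} also pairs exceptional Hermite polynomials with multiples of the squared Wronskian. Deducing completeness from such multiples is the method of \cite{GKM2,D,GGM}. In the Meixner case, (\ref{key}) is a form of the dual orthogonality used in \cite{D}. The link between regularity and the sign of the norms goes back to Krein and Adler \cite{Kr,Ad}. It was stressed by Grinevich and Novikov \cite{GN}, and is announced for exceptional Jacobi operators in \cite{GFGM}. The steps we have not found in the literature are the proof of (\ref{key}) by variation of parameters and its use to exclude the zeros of $\Omega$.

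The paper is arranged as follows. Section 2 sets up a notation common to both families. Section 3 constructs the second order operator and proves (\ref{key}), and Section 4 draws the consequences. The degrees and the explicit coefficients of the operators are not needed in that argument and are computed in the Appendix. None of the results on exceptional polynomials quoted above is used.

\section{Preliminaries}
We write $\PP$ for the space of real polynomials. The following density criterion is classical.

\begin{lemma}\label{dens}
If $\nu$ is a positive measure on $\RR$ and $\int e^{\epsilon|x|}d\nu<\infty$ for some $\epsilon>0$, then $\PP$ is dense in $L^2(\nu)$.
\end{lemma}

\begin{proof}
If $g\in L^2(\nu)$ is orthogonal to $\PP$, the Fourier transform of $g\nu$ is analytic in the strip $|\Im z|<\epsilon/2$ and all its derivatives vanish at $0$. Hence $g=0$.
\end{proof}

\subsection{Admissibility}
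Since $\Gamma(n+c)(n+c)_{\hat c}=\Gamma(n+c+\hat c)>0$, admissibility means that
\begin{equation}\label{adm}
\Gamma(n+c)\,\Pi(n)\ge0,\qquad n\in\NN .
\end{equation}

\begin{lemma}\label{ck}
If $c$ and $\F$ are admissible, then $c+k>0$.
\end{lemma}

\begin{proof}
Otherwise $c+k<0$, and $\Gamma(n+c)$ alternates in sign for $n=0,\ldots,k+1$. By (\ref{adm}), the terms of $\sum_{n=0}^{k+1}(-1)^n\binom{k+1}{n}\Pi(n)$ are then all nonnegative or all nonpositive. The sum is zero because $\Pi$ has degree $k$. So $\Pi$ has $k+2$ zeros, which is impossible.
\end{proof}

\subsection{Meixner and Laguerre polynomials}
We use the normalizations
\begin{equation}\label{clas}
m_n^{a,c}(x)=\frac{a^n}{(1-a)^n}\sum_{j=0}^na^{-j}\binom xj\binom{-x-c}{n-j},\qquad
L_n^\alpha(x)=\sum_{j=0}^n\frac{(-x)^j}{j!}\binom{n+\alpha}{n-j}.
\end{equation}
From now on, each formula is to be read in both cases according to this table. The bar never denotes complex conjugation.
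$$
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c}
 &\text{Meixner}&\text{Laguerre}\\ \hline
X&\NN&[0,\infty)\\
\int g&\sum_{x\in\NN}g(x)&\int_0^\infty g(x)\,dx\\
\delta(g)&g(x+1)-g(x)&g'(x)\\
\bar g&g(x+1)&g(x)\\
w_c&a^x\Gamma(x+c)/\Gamma(x+1)&x^{c-1}e^{-x}\\
p_n&m_n^{a,c}(x)&L_n^{c-1}(x)\\
p_n^*&m_n^{1/a,c}(x)&L_n^{c-1}(-x)\\
E&a^{-x}&e^x\\
\gamma&a/(1-a)&1\\
h_n&a^n(1-a)^{-2n-c}\,\Gamma(n+c)/n!&\Gamma(n+c)/n!
\end{array}
$$
The product rule reads $\delta(g_1g_2)=g_1\delta(g_2)+\bar g_2\delta(g_1)$. The polynomials $\tau_j=\gamma w_{c+j+1}/w_{c+j}$ are $\gamma(x+c+j)$ and $x$, respectively, so that $\tau_{j+1}=\bar\tau_j$.

Identities between functions are understood as identities between meromorphic functions, on $\CC$ in the Meixner case and on $\Re x>0$ in the Laguerre case. An operator is a finite sum $\sum_{j\in\ZZ}b_j\Sh^j$ or $\sum_{j\ge0}b_j\partial^j$ with such coefficients, where $\Sh(g)=g(x+1)$ and $\partial=d/dx$. Functions act by multiplication, and we write $S(g)$ for the value of the operator $S$ at $g$. The transpose $S\mapsto S^t$ reverses products and fixes functions, with $\Sh^t=\Sh^{-1}$ and $\partial^t=-\partial$. We call $S$ symmetric if $S^t=S$.

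A second order operator with leading coefficient $b$ is one of the form $b\,\Sh+b_0+b_{-1}\Sh^{-1}$ or $b\,\partial^2+b_1\partial+b_0$. If $S$ is a symmetric second order operator with leading coefficient $-v$, then
\begin{equation}\label{SL}
S=\delta^t\,v\,\delta+S(1).
\end{equation}
Indeed, $S-\delta^tv\delta$ is symmetric and has leading coefficient $0$, so it is a function.

The classical operator $T=\gamma\,w_c^{-1}\delta^t\,w_{c+1}\,\delta$ has leading coefficient $-\tau_0$. Explicitly,
$$
T=\frac{x\,\Sh^{-1}-(1+a)x-ac+a(x+c)\,\Sh}{a-1},\qquad T=-x\,\partial^2+(x-c)\,\partial .
$$
We have $T(p_n)=np_n$ \cite[\S\S9.10, 9.12]{KLS}. Also $E^{-1}TE=-c-T^*$, where $T^*$ is obtained from $T$ by the change $a\to1/a$ or $x\to-x$. Hence
\begin{equation}\label{eig}
T(p_n)=n\,p_n,\qquad T(Ep_n^*)=-(c+n)\,Ep_n^*,\qquad n\in\NN .
\end{equation}
Because $c\ne0,-1,\ldots$, these eigenvalues are all different. For the same reason $p_n(0)$ and $p_n^*(0)$ are not zero, since by (\ref{clas}) they are nonzero multiples of $(c)_n$.

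In the Laguerre case with $c<0$, we define $\int$ on the space $w_c\PP$ by linearity from $\int x^jw_c=\Gamma(c+j)$. This is the usual integral on $w_{c+j}\PP$ as soon as $c+j>0$. In both cases
\begin{equation}\label{orth}
\int p_n^2\,w_c=h_n,\qquad \int p_np_m\,w_c=0\quad(n\ne m).
\end{equation}
For $c>0$ these are the classical relations \cite{KLS}. They extend to the other values of $c$, because both sides become polynomials in $c$ after division by $h_0$.

\begin{lemma}\label{parts}
Let $S=\sum_{j=0}^kb_j\delta^j$ with $b_j\in\PP$, and let $p,q\in\PP$. Then $S^t(qw_{c+k})\in w_c\PP$ and
$$
\int S(p)\,q\,w_{c+k}=\int p\,S^t(qw_{c+k}).
$$
\end{lemma}

\begin{proof}
The quotient $\delta^t(qw_{c+1})/w_c$ is $xq(x-1)/a-(x+c)q(x)$ or $(x-c)q-xq'$. Replacing $c$ by $c+j$, we see that $\delta^t$ maps $w_{c+j+1}\PP$ into $w_{c+j}\PP\subset w_c\PP$ for $j\ge0$.

If $g\in w_{c+1}\PP$, then $\int\delta^t(g)=0$. In the Meixner case the sum telescopes and $g(-1)=0$. In the Laguerre case this is the relation $\Gamma(z+1)=z\Gamma(z)$. Since $p\,\delta^t(g)-g\,\delta(p)=\delta^t(g\bar p)$, we get $\int g\,\delta(p)=\int p\,\delta^t(g)$. Now apply this $j$ times to the term $b_j\delta^j$.
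\end{proof}

\subsection{Darboux transforms}
Write $W[y_1,\ldots,y_j]=\det(\delta^{l-1}(y_i))_{i,l=1}^j$. Suppose that $T(y_i)=\lambda_iy_i$ for $i=1,\ldots,k$, and that no $W_j=W[y_1,\ldots,y_j]$ vanishes identically. With $W_0=1$, put
$$
A_j(g)=\frac{W[y_1,\ldots,y_j,g]}{W_j},\qquad \rho_j=\gamma^jw_{c+j}\frac{W_j}{\bar W_j},\qquad 0\le j\le k.
$$

\begin{lemma}\label{crum}
For $0\le j\le k$ there is a second order operator $T_j$, with leading coefficient $-\tau_j$, such that $\rho_jT_j$ is symmetric and
$$
T_jA_j=A_jT,\qquad A_j^t\,\rho_j\,A_j=w_c\,(T-\lambda_1)\cdots(T-\lambda_j).
$$
\end{lemma}

\begin{proof}
Take $T_0=T$ and proceed by induction. Let $z=A_{j-1}(y_j)=W_j/W_{j-1}$. Then $T_{j-1}(z)=\lambda_jz$ and $\rho_j\bar z=\rho_{j-1}\tau_{j-1}z$. Put
$$
B=\bar z\,\delta\,z^{-1}=\delta-\delta(z)/z .
$$
The operator $A_j-BA_{j-1}$ is a combination of $1,\delta,\ldots,\delta^{j-1}$ which annihilates $y_1,\ldots,y_j$. As $W_j\not\equiv0$, we get $A_j=BA_{j-1}$.

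The operator $z\rho_{j-1}(T_{j-1}-\lambda_j)z$ is symmetric, annihilates $1$, and has leading coefficient $-\rho_{j-1}\tau_{j-1}z\bar z=-\rho_j\bar z^2$. By (\ref{SL}) it equals $\delta^t\rho_j\bar z^2\delta$. In other words,
$$
\rho_{j-1}(T_{j-1}-\lambda_j)=B^t\rho_jB .
$$
Define
$$
T_j=\lambda_j+B\rho_{j-1}^{-1}B^t\rho_j=\lambda_j+\bar z\,\delta\,(z^2\rho_{j-1})^{-1}\,\delta^t\,z\rho_{j-1}\tau_{j-1}.
$$
The first expression shows that $\rho_jT_j$ is symmetric and that $T_jB=BT_{j-1}$, whence $T_jA_j=A_jT$. The second shows that the leading coefficient is $-\bar\tau_{j-1}=-\tau_j$. Finally,
$$
A_j^t\rho_jA_j=A_{j-1}^t\rho_{j-1}(T_{j-1}-\lambda_j)A_{j-1}=A_{j-1}^t\rho_{j-1}A_{j-1}(T-\lambda_j).\qedhere
$$
\end{proof}

\section{Constructing the second order operator and the finite expansion}
Let $y_1,\ldots,y_k$ be the functions $p_f$, $f\in F_1$, followed by the functions $Ep_f^*$, $f\in F_2$. Put $E_i=1$ for $i\le k_1$ and $E_i=E$ for $i>k_1$, so that every $E_i^{-1}\delta^j(y_i)$ is a polynomial. By (\ref{eig}), the eigenvalues $\lambda_1,\ldots,\lambda_k$ are the zeros of $\Pi$. Define
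$$
\Omega=E^{-k_2}W[y_1,\ldots,y_k],\qquad M(g)=E^{-k_2}W[y_1,\ldots,y_k,g],\qquad P_n=M(p_n).
$$
Then $M=\sum_{j=0}^kb_j\delta^j$ with $b_j\in\PP$ and $b_k=\Omega$, and $P_n=0$ for $n\in F_1$.

The polynomial $\Omega$ is $\Omega_\F^{a,c}$ or $\Omega_\F^\alpha$, and for $n\notin F_1$ the polynomial $(-1)^kP_n$ is (\ref{defm}) or (\ref{defl}). To see this in the Meixner case, replace $\delta^j$ by $\Sh^j$ by combining columns. In the Laguerre case, use $(e^xL_f^\alpha(-x))'=e^xL_f^{\alpha+1}(-x)$. The weight of Theorems \ref{thM} and \ref{thL} and the numbers in their norm formulas are
$$
\omega=\frac{w_{c+k}}{\Omega\bar\Omega},\qquad N_n=\frac{\Pi(n)h_n}{\kappa},
$$
where the positive constant $\kappa=\gamma^k(E/\bar E)^{k_2}$ is $a^{k+k_2}(1-a)^{-k}$ or $1$. Note that $N_n\ne0$ for $n\notin F_1$. By (\ref{adm}), $c$ and $\F$ are admissible exactly when all these $N_n$ are positive.

\begin{lemma}\label{zero}
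If $g_1,\ldots,g_l$ are distinct members of the family $\{p_n,\,Ep_n^*:n\in\NN\}$, then $W[g_1,\ldots,g_l](0)\ne0$. In particular $\Omega(0)\ne0$, and $P_n(0)\ne0$ for $n\notin F_1$.
\end{lemma}

\begin{proof}
Suppose that $g=\sum\beta_ig_i$ vanishes to order $l$ at the origin, meaning that $\delta^j(g)(0)=0$ for $j<l$. In the Meixner case this says $g(0)=\cdots=g(l-1)=0$. The coefficient of $\Sh^{-1}$ or $\partial^2$ in $T$ vanishes at $0$, so $T$ lowers the order of vanishing by at most one. If $\mu_i$ is the eigenvalue of $g_i$, it follows that
$$
0=T^j(g)(0)=\sum_i\beta_i\,g_i(0)\,\mu_i^j,\qquad j=0,\ldots,l-1.
$$
The $\mu_i$ are distinct and $g_i(0)\ne0$. Hence every $\beta_i$ is zero.
\end{proof}

Thus Lemma \ref{crum} applies to $y_1,\ldots,y_k$.

\begin{corollary}\label{oper}
There is a second order operator $D$ such that $D(P_n)=nP_n$ for all $n$ and
\begin{equation}\label{SLD}
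\omega D=\delta^t\,v\,\delta+\omega D(1),\qquad v=\gamma\,w_{c+k+1}/\bar\Omega^2 .
\end{equation}
Moreover,
\begin{equation}\label{fact}
\kappa\,M^t\,\omega\,M=w_c\,\Pi(T).
\end{equation}
\end{corollary}

\begin{proof}
We have $A_k=\Omega^{-1}M$ and $\rho_k=\kappa\,\Omega^2\omega$, so (\ref{fact}) is the last identity of Lemma \ref{crum}. Let $D=\Omega T_k\Omega^{-1}$. Then $DM=MT$, which gives $D(P_n)=nP_n$. The operator $\omega D=\kappa^{-1}\Omega^{-1}(\rho_kT_k)\Omega^{-1}$ is symmetric with leading coefficient $-\omega\tau_k\Omega/\bar\Omega=-v$, and (\ref{SL}) gives (\ref{SLD}).
\end{proof}

\begin{lemma}\label{vp}
For every $q\in\PP$ there exists $r\in\PP$ with $M(r)=\Omega\bar\Omega q$.
\end{lemma}

\begin{proof}
We use variation of parameters. The matrix with entries $\bar E_i^{-1}\overline{\delta^j(y_i)}$, $1\le i\le k$, $0\le j\le k-1$, is polynomial and has determinant $\bar\Omega$. By Cramer's rule there are $z_1,\ldots,z_k\in\PP$ with
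$$
\sum_{i=1}^k\frac{z_i}{\bar E_i}\,\overline{\delta^j(y_i)}=
\begin{cases}0,&0\le j\le k-2,\\ \bar\Omega q,&j=k-1.\end{cases}
$$
The operator $\delta$ maps $\PP$ onto $\PP$. It also maps $E^{-1}\PP$ onto $E^{-1}\PP$, because $E\delta E^{-1}$ is $a\Sh-1$ or $\partial-1$, and these preserve degrees. As $\bar E_i/E_i$ is constant, we can choose $C_i\in E_i^{-1}\PP$ with $\delta(C_i)=z_i/\bar E_i$. Then $r=\sum C_iy_i$ is a polynomial, and the product rule gives successively
$$
\delta^j(r)=\sum_iC_i\,\delta^j(y_i)\quad(j<k),\qquad \delta^k(r)=\sum_iC_i\,\delta^k(y_i)+\bar\Omega q .
$$
Therefore $M(r)=\sum_iC_iM(y_i)+b_k\bar\Omega q=\Omega\bar\Omega q$.
\end{proof}

\begin{theorem}\label{thkey}
The expansion (\ref{key}) holds for every $q\in\PP$, and only finitely many of its terms are nonzero.
\end{theorem}

\begin{proof}
Take $r$ from Lemma \ref{vp} and write it as a finite sum $r=\sum r_np_n$. Then
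$$
\Omega\bar\Omega q=M(r)=\sum_{n\notin F_1}r_nP_n .
$$
Since $\omega M(r)=qw_{c+k}$, applying (\ref{fact}) to $r$ gives $\kappa M^t(qw_{c+k})=w_c\sum_m\Pi(m)r_mp_m$. By Lemma \ref{parts} and (\ref{orth}),
$$
\int q\,P_n\,w_{c+k}=\int p_n\,M^t(qw_{c+k})=\frac{\Pi(n)h_n}{\kappa}\,r_n=N_nr_n .\qedhere
$$
\end{proof}

\section{Exceptional Meixner and Laguerre polynomials}
We call $\omega$ regular if $\Omega$ has no zeros in $X$ and $\omega$ defines a finite positive measure on $X$. In the Meixner case this means that $\omega(x)$ is defined and positive for all $x\in\NN$. In the Laguerre case it means that $\Omega$ has no zeros in $[0,\infty)$ and $c+k>0$.

\begin{theorem}\label{threg}
If $c$ and $\F$ are admissible, then $\omega$ is regular.
\end{theorem}

\begin{proof}
By Lemma \ref{ck}, $c+k>0$, so $w_{c+k}$ defines a finite positive measure on $X$. Multiply (\ref{key}) by $qw_{c+k}$ and integrate:
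$$
\int\Omega\bar\Omega\,q^2\,w_{c+k}=\sum_{n\notin F_1}\frac1{N_n}\Big(\int q\,P_n\,w_{c+k}\Big)^2 .
$$
All the $N_n$ in this sum are positive. Hence
\begin{equation}\label{bessel}
\Big(\int q\,P_n\,w_{c+k}\Big)^2\le N_n\int\Omega\bar\Omega\,q^2\,w_{c+k},\qquad n\notin F_1 .
\end{equation}
Both sides are continuous functions of $q\in L^2((1+|\Omega\bar\Omega|)w_{c+k})$, and $\PP$ is dense in that space by Lemma \ref{dens}. So (\ref{bessel}) holds for every bounded measurable $q:X\to\RR$.

\medskip\noindent
\textit{Meixner case.} Let $x\in\NN$ be such that $\Omega(x)\ne0$. The polynomial $p(t)=\prod_{j=0}^{k-1}(t-x-j)$ satisfies $M(p)(x)=k!\,\Omega(x)\ne0$, so $P_n(x)\ne0$ for some $n\notin F_1$. Taking for $q$ the indicator function of $\{x\}$ in (\ref{bessel}), we get
$$
0<w_{c+k}(x)P_n(x)^2\le N_n\,\Omega(x)\,\Omega(x+1).
$$
Since $\Omega(0)\ne0$, induction gives $\Omega(x)\Omega(x+1)>0$ for all $x\in\NN$.

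\medskip\noindent
\textit{Laguerre case.} Let $K\subset(0,\infty)$ be a compact set containing no zero of $\Omega$. Take $q=P_n/\Omega^2$ on $K$ and $q=0$ elsewhere. The two integrals in (\ref{bessel}) are then equal, and we obtain
$$
\int_K\Big(\frac{P_n}{\Omega}\Big)^2w_{c+k}\,dx\le N_n .
$$
The bound does not depend on $K$, so the rational function $P_n/\Omega$ has no pole in $(0,\infty)$. By linearity, the same is true of $M(p)/\Omega=\sum_j(b_j/\Omega)p^{(j)}$ for every $p\in\PP$. Taking $p=1,x,\ldots,x^{k-1}$ in turn, we see that none of $b_0/\Omega,\ldots,b_{k-1}/\Omega$ has a pole in $(0,\infty)$. But
$$
b_{k-1}/\Omega=-W_k'/W_k=-k_2-\Omega'/\Omega
$$
has a pole at every zero of $\Omega$. So $\Omega$ has no zeros in $(0,\infty)$, and $\Omega(0)\ne0$ by Lemma \ref{zero}.
\end{proof}

\begin{theorem}\label{thbasis}
If $\omega$ is regular, then the polynomials $P_n$, $n\notin F_1$, form an orthogonal basis of $L^2(\omega)$, and $\Vert P_n\Vert^2=N_n$. In particular, $c$ and $\F$ are admissible.
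\end{theorem}

\begin{proof}
\textit{Orthogonality.} From $D(P_n)=nP_n$ and (\ref{SLD}) we get Green's formula
\begin{equation}\label{green}
(n-m)P_nP_m\,\omega=\delta^t(G),\qquad G=\gamma\,\frac{w_{c+k+1}}{\bar\Omega^2}\,\big(P_m\delta(P_n)-P_n\delta(P_m)\big).
\end{equation}
The function $G$ is finite on $X$ and decays exponentially. In the Meixner case $G(-1)=0$, because $w_{c+k+1}(-1)=0$ and $\Omega(0)\ne0$. In the Laguerre case $G(0)=0$, because $c+k>0$. Hence $\int\delta^t(G)=0$, and $P_n$ is orthogonal to $P_m$ for $n\ne m$.

\medskip\noindent
\textit{Completeness.} Division by $\Omega\bar\Omega$ is an isometry of $L^2(\omega)$ onto $L^2(\Omega\bar\Omega w_{c+k})$, and $\PP$ is dense in the latter space by Lemma \ref{dens}. So $\Omega\bar\Omega\,\PP$ is dense in $L^2(\omega)$. By (\ref{key}), it is contained in the span of the $P_n$.

\medskip\noindent
\textit{Norms.} Let $n\notin F_1$. Multiplying (\ref{key}) by $P_n\omega$ and integrating, we find
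$$
\int q\,P_n\,w_{c+k}=\frac{\Vert P_n\Vert^2}{N_n}\int q\,P_n\,w_{c+k}.
$$
For $q=\Omega\bar\Omega P_n$ the integral equals $\Vert\Omega\bar\Omega P_n\Vert^2$, which is positive since $P_n\not\equiv0$ (Lemma \ref{zero}). Thus $N_n=\Vert P_n\Vert^2>0$.
\end{proof}

Lemma \ref{ck}, Corollary \ref{oper} and Theorems \ref{threg} and \ref{thbasis} prove Theorems \ref{thM} and \ref{thL}, apart from the degrees and the rationality of the coefficients of $D$. We compute these next.

\section{Appendix}
\noindent\textit{The degrees.}
Say that $y=E^\epsilon R$, with $\epsilon\in\{0,1\}$ and $R\ne0$ rational, has kind $\epsilon$ and degree $d$ if $R/x^d$ has a finite nonzero limit at infinity. Then
$$
\delta(y)/y=\theta_\epsilon+\eta_\epsilon\,d/x+O(x^{-2}),
$$
with constants $\theta_0\ne\theta_1$ and $\eta_\epsilon\ne0$ that do not depend on $R$. In the proof of Lemma \ref{crum} we have $B(y)=y\,(\delta(y)/y-\delta(z)/z)$. So $B$ preserves the degree of $y$ if $y$ and $z$ are of different kinds. It lowers the degree by one if they are of the same kind and have different degrees.

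Let $y$ be $p_n$ or $Ep_n^*$, and different from $y_1,\ldots,y_j$. By induction on $j$, the degree of $A_j(y)$ is $n$ minus the number of $y_1,\ldots,y_j$ of the same kind as $y$. (If $y$ and $y_j$ are of the same kind, $A_{j-1}$ lowers their degrees equally, so the degrees remain different.) Since $W_k=\prod_jA_{j-1}(y_j)$ and $P_n=\Omega A_k(p_n)$, we obtain
$$
\deg\Omega=\sum_{f\in F_1}f+\sum_{f\in F_2}f-\binom{k_1}2-\binom{k_2}2=u_\F+k_1,\qquad \deg P_n=n+u_\F\quad(n\notin F_1).
$$

\medskip\noindent
\textit{The operators.}
Formula (\ref{SLD}) determines $D$ up to its term of order zero. That term is found by comparing the coefficients of $\Sh^k$ or $\partial^k$ in $T_kA_k=A_kT$.

In the Meixner case $A_k=\Sh^k-(\Lambda/\Omega)\Sh^{k-1}+\cdots$, where $\Lambda$ is the determinant $\Omega_\F^{a,c}$ with the column $j=k-1$ replaced by the column $j=k$. The comparison gives
$$
D=\frac{x\,\bar\Omega}{(a-1)\Omega}\,\Sh^{-1}+d_0+\frac{a(x+c+k)\,\Omega}{(a-1)\bar\Omega}\,\Sh,
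$$
$$
d_0=-\frac{(1+a)(x+k)+ac}{a-1}+\delta\Big(\frac{a(x+c+k-1)\Lambda}{(a-1)\Omega}\Big).
$$
In the Laguerre case $A_k=\partial^k+b\,\partial^{k-1}+\cdots$ with $b=-k_2-\Omega'/\Omega$. The comparison gives $T_k=-x\partial^2+(x-c-k)\partial+k+b+2xb'$, and so
$$
D=-x\,\partial^2+\Big(x-\alpha-k-1+2x\frac{\Omega'}{\Omega}\Big)\partial+k_1-(x-\alpha-k)\frac{\Omega'}{\Omega}-x\frac{\Omega''}{\Omega}.
$$
The coefficients are rational, and the proof of Theorems \ref{thM} and \ref{thL} is complete. The operators displayed in \cite{D} are $D+u_\F$ and $-D-u_\F$, respectively.

\medskip\noindent
\textit{Signed Meixner measures.}
The remaining assertions of \cite{D} on Meixner orthogonality also follow. Lemmas \ref{crum} and \ref{zero}, Corollary \ref{oper} and the two computations above use no integrals. They hold for every real $a\ne0,1$, with any fixed determination of $a^x$. If $0<|a|<1$ and $\Omega$ has no zeros in $\NN$, summing (\ref{green}) shows that the polynomials (\ref{defm}) are orthogonal with respect to the possibly signed measure $\omega$. For $a<0$ this measure is not positive, since $\omega(x)$ has the sign of $a^x$ for large $x$.

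\bigskip
\noindent
\textit{Mathematics Subject Classification}: 42C05, 33C45, 34B24.

\noindent
\textit{Key words and phrases}: Exceptional orthogonal polynomials. Meixner polynomials. Laguerre polynomials. Darboux transforms. Variation of parameters.

\end{document}
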